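# A short proof that generalized Ricci solitons on nilpotent Lie groups are algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, Dwivedi and Jetter proved that every left-invariant generalized Ricci soliton on a simply connected nilpotent Lie group is algebraic and has harmonic torsion. We give an elementary proof by computing the first variation of one quartic polynomial. The proof uses no isometry groups and no existence or convergence theorem for geometric flows. It needs the soliton equations only on an open set, and it extends to unimodular groups with positive semidefinite Killing form.

## 1. Introduction

Let $N$ be a Lie group with Lie algebra $\mathfrak n$. Let $g$ be a left-invariant Riemannian metric and $H$ a left-invariant closed three-form. All inner products of tensors are full contractions. Put

$$H^2(x,y)=\langle\iota_xH,\iota_yH\rangle,\qquad P=g^{-1}\big(\operatorname{Ric}-\tfrac14H^2\big),\qquad \beta=d^*_gH .$$

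An endomorphism $T$ of a vector space acts on three-forms by

$$(\rho(T)F)(x,y,z)=-F(Tx,y,z)-F(x,Ty,z)-F(x,y,Tz).$$

We use the definitions of [CDJ, FLS1]. For $\lambda\in\mathbb R$, the triple $(g,H,\lambda)$ is a **generalized Ricci soliton** if some smooth vector field $X$ satisfies

$$\operatorname{Ric}-\tfrac14H^2=\lambda g+\tfrac12L_Xg,\qquad -d\beta=-2\lambda H-L_XH. \tag{1}$$

It is a **semi-algebraic soliton** if some $A\in\operatorname{Der}(\mathfrak n)$ satisfies

$$P=\lambda\operatorname{Id}+\tfrac12(A+A^{\mathsf T}),\qquad -d\beta=-2\lambda H+\rho(A)H.$$

It is an **algebraic soliton** if $P-\lambda\operatorname{Id}\in\operatorname{Der}(\mathfrak n)$ and $-d\beta=\lambda H+\rho(P)H$.

**Theorem 1** ([CDJ, Theorem A]). *Let $N$ be connected, simply connected and nilpotent. The following are equivalent.*

- **(a)** *$(g,H,\lambda)$ is a generalized Ricci soliton.*
- **(b)** *It is a semi-algebraic soliton.*
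- **(c)** *It is an algebraic soliton.*
- **(d)** *The $g$-symmetric map $D=P-\lambda\operatorname{Id}$ is a derivation of $\mathfrak n$, and $d_g^*H=0$ and $\rho(D)H=2\lambda H$.*

### Previous results

For $H=0$ the theorem goes back to Lauret [L1] and Jablonski [J].

Fusi, Lafuente and Stanfield [FLS1] introduced algebraic generalized solitons and asked whether, in the nilpotent case, their torsion is harmonic. Chen, Chen and Zhu [CCZ1] proved that it is, using a Hodge–Ricci inequality for two-forms. Harmonicity for wider classes of groups was proved in [FLS2, Corollary B], [CCZ2] and [CCZ3]. These results start from an algebraic soliton, so in Theorem 1 they give (c) ⇒ (d).

To my knowledge, the only previous proof of (a) ⇒ (d) is that of [CDJ]. It has two stages.

1. Wilson's theorem on isometry groups of nilmanifolds [W], together with a completeness argument for the soliton field, gives (a) ⇒ (b).
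2. A semi-algebraic soliton is realized as a fixed point of a gauged, normalized flow of augmented Dorfman brackets. Long-time existence [FLS1, Theorem A] and the subconvergence theorem [FLS2, Theorem 4.12] then give (d). The proof of the subconvergence theorem uses the Łojasiewicz inequality.

### What is new

We prove (a) ⇒ (d) directly, and neither stage is needed. Scalar curvature invariants of $(g,H)$ are constant functions, so their derivatives along $X$ vanish. We apply this observation to two invariants. The first forces the gradient of a quartic polynomial to vanish. The second, $|H|^2$, then gives $d^*_gH=0$ in one line.

The only results we quote are the Koszul formula and the textbook formula for the Ricci tensor of a left-invariant metric. The same argument gives a stronger statement.

**Theorem 2.** *Let $N$ be a connected unimodular Lie group with positive semidefinite Killing form. If (1) holds on some nonempty open set, for a vector field $X$ defined on that set, then (d) holds. If $N$ is also simply connected, then (a)–(d) are equivalent.*

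The gradient structure behind the proof is known. For $H=0$ it is due to Lauret [L1, L2]. The description of the generalized Ricci curvature as a moment map on $\mathfrak n\oplus\mathfrak n^*$, and its skew-symmetric correction, are due to Fusi, Lafuente and Stanfield [FLS1, FLS2]; see also [CCZ3, §3]. We verify the identities we need directly.

## 2. Proof of Theorem 1

Repeated indices are summed. For an orthonormal basis $e_1,\dots,e_n$ of $\mathfrak n$, write

$$c_{ijk}=g([e_i,e_j],e_k),\qquad h_{ijk}=H(e_i,e_j,e_k).$$

On a unimodular group with Killing form $\kappa$, the Ricci tensor is [B, Corollary 7.38]

$$\operatorname{Ric}_{ab}=\tfrac14c_{ija}c_{ijb}-\tfrac12c_{aij}c_{bij}-\tfrac12\kappa_{ab}. \tag{2}$$

A nilpotent group is unimodular and has $\kappa=0$, so $\operatorname{scal}=-\frac14|c|^2$. We also have

$$\beta_{ab}=\tfrac12\,(h_{ija}c_{ijb}-c_{ija}h_{ijb}),\qquad
(d\beta)_{ijk}=-c_{ija}\beta_{ak}-c_{jka}\beta_{ai}-c_{kia}\beta_{aj}. \tag{3}$$

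The second formula is the usual differential of an invariant two-form. For the first, let $\Gamma_{ijk}=g(\nabla_{e_i}e_j,e_k)=\frac12(c_{ijk}+c_{kji}+c_{kij})$. Then

$$\beta_{ab}=-(\nabla_{e_i}H)(e_i,e_a,e_b)=\Gamma_{iij}h_{jab}+\Gamma_{iaj}h_{ijb}-\Gamma_{ibj}h_{ija}.$$

Here $\Gamma_{iij}=\operatorname{tr}\operatorname{ad}_{e_j}=0$, and the part of $\Gamma_{iaj}$ that is skew in $i,j$ is $-\frac12c_{ija}$. This gives (3). In particular,

$$\langle d\beta,H\rangle=-3\,c_{ija}h_{ijk}\beta_{ak}=3|\beta|^2. \tag{4}$$

Steps 1–4 prove (a) ⇒ (d). Assume (1), and put $D=P-\lambda\operatorname{Id}$. A dot denotes $\frac{d}{dt}\big|_{t=0}$.

### Step 1. Scalar invariants are stationary

Consider the left-invariant pairs

$$g_t=g(e^{tD}\cdot,e^{tD}\cdot),\qquad H_t=H+t\,(d\beta-2\lambda H).$$

Equations (1) say exactly that $\dot g=L_Xg$ and $\dot H=L_XH$.

Let $f(g,H)$ be any of the functions $\operatorname{scal}$, $|H|^2$, $|P|^2$, $|\beta|^2$. Fix a point $p$, and let $\varphi_t$ be the local flow of $X$ near $p$. In a chart, $f(g,H)(p)$ is a smooth function of the coefficients of $(g,H)$ and their derivatives of order at most two at $p$. Near $p$, the families $(g_t,H_t)$ and $(\varphi_t^*g,\varphi_t^*H)$ agree to first order in $t$. Therefore

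$$\frac{d}{dt}\Big|_{0}f(g_t,H_t)(p)
=\frac{d}{dt}\Big|_{0}f(\varphi_t^*g,\varphi_t^*H)(p)
=\frac{d}{dt}\Big|_{0}f(g,H)(\varphi_t(p))=0. \tag{5}$$

The last equality holds because $f(g,H)$ is constant, by left-invariance.

Let $c(t)$ and $h(t)$ be the components of the bracket and of $H_t$ in the $g_t$-orthonormal basis $e^{-tD}e_i$. Differentiating gives

$$\begin{aligned}
\dot c_{ijk}&=g\big(D[e_i,e_j]-[De_i,e_j]-[e_i,De_j],\,e_k\big),\\
\dot h_{ijk}&=\big(\rho(D)H-2\lambda H+d\beta\big)_{ijk}.
\end{aligned} \tag{6}$$

So (d) will follow once we show that $\beta=0$, $\dot c=0$ and $\dot h=0$.

### Step 2. Combining $c$ and $h$ into one three-form

Let $W=\mathbb R^n\oplus\mathbb R^n$ have orthonormal basis $\varepsilon_1,\dots,\varepsilon_n,\varepsilon_{\bar1},\dots,\varepsilon_{\bar n}$. Capital indices run over all $2n$ values. Let $\sigma$ be the involution exchanging $\varepsilon_i$ and $\varepsilon_{\bar i}$. For any $F\in\Lambda^3W^*$, define symmetric matrices

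$$Q(F)_{IJ}=F_{ILM}F_{JLM},\qquad R(F)=\tfrac14\big(\sigma Q(F)\sigma-Q(F)\big).$$

Now let $F$ be the three-form with

$$F_{ijk}=h_{ijk},\qquad F_{ij\bar k}=c_{ijk},$$

whose components with two or more barred indices are zero. Define $F_t$ in the same way from $c(t)$ and $h(t)$. The entries of $Q=Q(F)$ are

$$Q_{ab}=(H^2)_{ab}+2c_{aij}c_{bij},\qquad Q_{\bar a\bar b}=c_{ija}c_{ijb},\qquad Q_{a\bar b}=h_{ija}c_{ijb}.$$

Write $B$ for the skew-symmetric matrix $(\beta_{ab})$. By (2) and (3),

$$R=R(F)=\begin{pmatrix}P&-\frac12B\\[2pt] \frac12B&-P\end{pmatrix},\qquad
|F|^2=|h|^2+3|c|^2=|H|^2-12\operatorname{scal}. \tag{7}$$

These identities do not use (1), so they also hold for $F_t$ and $(g_t,H_t)$.

Put

$$S=\begin{pmatrix}0&\frac12B\\[2pt] \frac12B&0\end{pmatrix},\qquad
T=R+S=\begin{pmatrix}P&0\\ B&-P\end{pmatrix}.$$

The matrix $S$ is skew-symmetric and commutes with $\sigma$. Since $T\varepsilon_k=P_{ak}\varepsilon_a+\beta_{ak}\varepsilon_{\bar a}$ and $T\varepsilon_{\bar k}=-P_{ak}\varepsilon_{\bar a}$, we get from (3)

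$$\begin{aligned}
(\rho(T)F)_{ijk}&=(\rho(P)H+d\beta)_{ijk},\\
(\rho(T)F)_{ij\bar k}&=P_{ak}c_{ija}-P_{ai}c_{ajk}-P_{aj}c_{iak}.
\end{aligned}$$

The components of $\rho(T)F$ with two or more barred indices vanish, because $T$ preserves the barred summand. Substituting $D=P-\lambda\operatorname{Id}$ in (6) and comparing, we obtain

$$\dot F=\rho(R)F+\lambda F+\rho(S)F. \tag{8}$$

In the same way, $S\varepsilon_k=\frac12\beta_{ak}\varepsilon_{\bar a}$ gives

$$(\rho(S)F)_{ijk}=\tfrac12(d\beta)_{ijk}. \tag{9}$$

### Step 3. A quartic polynomial

On the Euclidean space $\Lambda^3W^*$, define

$$\Psi(F)=\tfrac32|R(F)|^2+\tfrac\lambda2|F|^2.$$

We claim that

$$\nabla\Psi(F)=\rho(R)F+\lambda F,\qquad \langle\nabla\Psi(F),\rho(S)F\rangle=0. \tag{10}$$

For the first identity, let a prime denote the derivative at $F$ in a direction $E\in\Lambda^3W^*$. Since $R$ is symmetric and $\sigma R\sigma=-R$,

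$$(|R|^2)'=\tfrac12\langle R,\sigma Q'\sigma-Q'\rangle=-\langle R,Q'\rangle
=-2R_{IJ}F_{ILM}E_{JLM}=\tfrac23\langle\rho(R)F,E\rangle .$$

For the second, the map $O=e^{-sS}$ is orthogonal and commutes with $\sigma$. Hence $R(O^*F)=O^{\mathsf T}R(F)O$, and so $\Psi(O^*F)=\Psi(F)$. Differentiating at $s=0$ proves the claim.

### Step 4. Conclusion

By (7), $\Psi(F_t)$ is the value at $(g_t,H_t)$ of the scalar invariant

$$3|P|^2+\tfrac34|\beta|^2+\tfrac\lambda2\big(|H|^2-12\operatorname{scal}\big).$$

So (5), (8) and (10) give

$$0=\frac{d}{dt}\Big|_0\Psi(F_t)=\big\langle\nabla\Psi(F),\,\nabla\Psi(F)+\rho(S)F\big\rangle=|\nabla\Psi(F)|^2 .$$

Thus (8) reduces to $\dot F=\rho(S)F$. By (9), $\dot h=\frac12d\beta$. Now apply (5) to $|H|^2$ and use (4):

$$0=\frac{d}{dt}\Big|_0|h(t)|^2=\langle d\beta,H\rangle=3|\beta|^2 .$$

Hence $\beta=0$. Then $S=0$, so $\dot F=0$, that is, $\dot c=0$ and $\dot h=0$. By (6), $D$ is a derivation and $\rho(D)H=2\lambda H$. This proves (a) ⇒ (d).

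### The remaining implications

These are standard. Since $\rho(\operatorname{Id})H=-3H$, we have

$$\lambda H+\rho(P)H=-2\lambda H+\rho(D)H.$$

This gives (d) ⇒ (c), and it gives (c) ⇒ (b) with $A=D$.

Assume (b). As $N$ is simply connected, the automorphisms $e^{sA}$ of $\mathfrak n$ integrate to a one-parameter group of automorphisms $\psi_s$ of $N$. Let $X$ be its generator. The tensors $\psi_s^*g$ and $\psi_s^*H$ are left-invariant, so we may differentiate them at the identity:

$$L_Xg=g\big((A+A^{\mathsf T})\cdot,\cdot\big),\qquad L_XH=-\rho(A)H.$$

Thus (1) holds, which proves (b) ⇒ (a). ∎

**Remark.** Solitons can also be defined as self-similar solutions of the generalized Ricci flow. Theorem 1 holds with that definition too. Differentiating a self-similar solution at $t=0$ gives (1). Conversely, under (b), the family $(1-2\lambda t)\,\psi_{s(t)}^*(g,H)$ is a self-similar solution, where $s(0)=0$ and $s'(t)=-(1-2\lambda t)^{-1}$.

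## 3. Proof of Theorem 2

Step 1 used $X$ only near one point, and Steps 1–4 did not use simple connectivity. Nilpotency entered only through unimodularity and $\kappa=0$. To allow $\kappa\ge0$, we adjoin a square root of $\kappa$, an idea taken from [FLS2, §4.1].

Write $\kappa=\sum_{r=1}^n\xi^r\otimes\xi^r$ with $\xi^r\in\mathfrak n^*$. Define $n\times2n$ matrices $C_t$ by

$$(C_t)_{ri}=\xi^r(e^{-tD}e_i),\qquad (C_t)_{r\bar i}=0.$$

In Steps 2–4, replace $\Lambda^3W^*$ by the space of pairs $(F,C)\in\Lambda^3W^*\oplus\mathbb R^{n\times 2n}$, and replace $F_t$ by $(F_t,C_t)$. Set

$$|(F,C)|^2=|F|^2+6|C|^2,\qquad Q(F,C)=Q(F)+2C^{\mathsf T}C,\qquad \rho(T)(F,C)=(\rho(T)F,\,-CT).$$

Define $R$ and $\Psi$ from $Q$ and the norm as before. Identity (9) is unchanged. We check the other three.

- **Identity (7).** The new term in $Q$ adds $\operatorname{diag}(-\frac12\kappa,\frac12\kappa)$ to $R$, which matches the Killing term in (2). Also $\operatorname{scal}=-\frac14|c|^2-\frac12|C|^2$, so $|(F,C)|^2=|H|^2-12\operatorname{scal}$.
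- **Identity (8).** We have $\dot C_{ri}=-C_{ra}P_{ai}+\lambda C_{ri}$ and $\dot C_{r\bar i}=0$. That is, $\dot C=-C(R+S)+\lambda C$.
- **Identity (10).** A variation $C'$ of $C$ contributes $-\frac32\langle R,Q'\rangle=6\langle-CR,C'\rangle$ to the derivative of $\frac32|R|^2$. This gives the gradient formula for the new inner product. Moreover, $\Psi$ is invariant under $(F,C)\mapsto(O^*F,CO)$ for $O=e^{-sS}$.

Step 4 now applies word for word and gives (d). The implications (d) ⇒ (c) ⇒ (b) ⇒ (a) hold on every connected, simply connected Lie group, by the proof already given. ∎

Theorem 2 covers every unimodular completely solvable group: each $\operatorname{ad}_x$ then has real eigenvalues, so $\kappa(x,x)\ge0$. One example is the simply connected four-dimensional split-oscillator group. The classification of its algebraic solitons in [CDJ, §4] is therefore a classification of all its left-invariant generalized Ricci solitons.
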